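\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sz}{\mathsf z}
\newcommand{\sm}{\mathsf m}
\newcommand{\sx}{\mathsf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title[Shear wave travel times]{Stable recovery of transversely isotropic media from shear wave travel times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the travel times of the two shear waves determine the axis and all five material parameters of a smooth anelliptic transversely isotropic medium, with H\"older stability. This holds near a convex boundary point, with any exponent less than one, and along a convex foliation. The axis is assumed oblique, the medium approximately known at one point, and the axis field subject to a condition which always holds on an open dense set. The qSH travel times alone do not determine the tilt of the axis, contrary to an earlier theorem. In layered media they do so once one parameter is given.
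\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the information that shear wave travel times carry about a transversely isotropic medium whose axis is unknown. We show that the qSV waves stably determine the axis together with four material parameters, and that the qSH waves then give the fifth. No relation between the parameters is imposed. We also show that the qSH waves by themselves can leave the tilt of the axis completely undetermined.

Tilted transverse isotropy is a standard model in seismic imaging, for instance of dipping shales \cite{Ts}. Since measured times are never exact, an estimate of the medium in terms of the data matters there as much as uniqueness.

Let $(M,g_0)$ be a compact Riemannian $3$-manifold with boundary. Media are smooth, and are defined on a closed manifold containing $M$. A medium consists of a unit vector field $n$, the axis, given up to sign, and of parameters $a_{11},a_{33},a_{55},a_{66}$ and
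$$
E^2=(a_{11}-a_{55})(a_{33}-a_{55})-(a_{13}+a_{55})^2,
$$
which may have either sign. Put $q=\xi\cdot n$, and let $\xi'$ be the part of the covector $\xi$ orthogonal to $n$. The three Hamiltonians are $G_{qSH}=a_{66}|\xi'|^2+a_{55}q^2$ and
\begin{equation}\label{eq:G}\begin{aligned}
2G_{qP/qSV}={}&(a_{11}+a_{55})|\xi'|^2+(a_{33}+a_{55})q^2\\
&\pm\sqrt{\big((a_{11}-a_{55})|\xi'|^2+(a_{33}-a_{55})q^2\big)^2-4E^2|\xi'|^2q^2}.
\end{aligned}\end{equation}
We always assume that the stiffness tensor is positive definite, that $\max\{a_{55},a_{66}\}<\min\{a_{11},a_{33}\}$, and that $a_{13}+a_{55}\ne0$. The radicand is then positive. A medium is \emph{layered} if the planes $n^\perp$ are tangent to the level sets of a function. The axis is \emph{oblique} to a surface if it is neither tangent nor normal to it.

De Hoop, Uhlmann and Vasy \cite[Theorem~1.1]{dHUV} state that in layered media with oblique axis the qSH travel times, together with the boundary values of the layer function, determine $n,a_{55},a_{66}$. Given these, they recover $a_{11}$ when $a_{33}$ and $E^2$ are known, or are known functions of $a_{11}$. They also show that the remaining operators fail to be elliptic in the direction of the axis. Zou, again with $n,a_{55},a_{66}$ given, recovers one parameter when the others are known \cite{Z2}, and two parameters from qP and qSV data when the differences have thin support \cite{Z1}. For planar elliptic media, see Ilmavirta, Saksala and Schl\"uter \cite{ISS}.

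We begin by correcting the statement about qSH waves.

\begin{thm}\label{thm:sh}
\emph{(1)} In the Euclidean half space $\{x_3\ge0\}$, every smooth function $\vartheta(x_3)\in(0,\pi/2)$ is the tilt of a layered medium with $a_{55}\ne a_{66}$ and strictly convex boundary for the qSH waves, in such a way that the qSH travel times and the boundary values of the layer function do not depend on $\vartheta$.

\emph{(2)} Suppose that two media have the same $a_{55}$ near $p\in\pa M$, the same axis at $p$, and the same qSH travel times between boundary points near $p$. Let $\pa M$ be strictly convex at $p$ for both qSH metrics. If one medium is layered, with oblique axis and $a_{55}\ne a_{66}$ at $p$, then the axes and the parameters $a_{66}$ agree near $p$.
\end{thm}

Part (1) contradicts the local assertion of \cite[Theorem~1.1]{dHUV}. The proof given there uses that an isometry between two qSH metrics maps layers to layers. But the layers are determined by the qSH metric \emph{and} $g_0$, and the isometry need not preserve $g_0$.

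We obtain the axis from the qSV waves instead. Their slowness surface $S=\{G=1\}$ need not be convex, and their wave fronts may triplicate. We therefore use only some of the rays.

\begin{Def}\label{def:convex}
Let $\psi(p)=0$ and $d\psi(p)\ne0$. A covector $\theta\in S_p$ is \emph{admissible} if at $\theta$ the Hessian $\pa_\xi^2G$ is positive definite, $H_G\psi=0$ and $H_G^2\psi<0$. The surface $\{\psi=0\}$ is \emph{convex} at $p$ for $G$ if each of its tangent directions at $p$ is the ray direction of some admissible covector. For $\pa M$ we take $\psi>0$ inside $M$.
\end{Def}

Near an admissible $\theta$, the support function of $S_x$ is a Finsler norm $\ell(x,v)$ defined on a cone of velocities. Its short extremals are rays, and they minimize length among curves with velocity in the cone. Their lengths give a \emph{branch} $d(y,y')$ of the travel time. We fix finitely many branches whose open cones cover the tangent plane. A second medium, marked with tildes, has corresponding branches as soon as its values at $p$ are close to those of the first. For a small neighborhood $\Sigma$ of $p$ in $\pa M$, let $\ep_{qSV}$ be the supremum of $|\tilde d-d|$ over these branches and over $y,y'\in\Sigma$. Define $\ep_{qSH}$ in the same way.

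\begin{Def}\label{def:regular}
A medium is \emph{regular} at $p$, relative to $\{\psi=0\}$, if its axis is oblique at $p$, if at $p$
\begin{equation}\label{eq:anell}\begin{gathered}
E^2\ne0,\qquad a_{33}(a_{11}-a_{55})>(a_{13}+a_{55})^2,\\
E^2\ne-a_{55}(\sqrt{a_{11}}-\sqrt{a_{33}})^2,
\end{gathered}\end{equation}
and if one of the following holds in a full neighborhood of $p$:
\begin{enumerate}
\item[(a)] $n^\perp$ is a contact distribution;
\item[(b)] the medium is layered, and the layers have no umbilic points;
\item[(c)] the medium is layered, and the layers are totally umbilic (for Euclidean $g_0$, planes or spheres).
\end{enumerate}
\end{Def}

All of \eqref{eq:anell} holds if $E^2>0$, which is the usual case in rocks. For every smooth axis field, the points where one of (a)--(c) holds form an open dense set. Write $\ba=(n\otimes n,a_{11},a_{33},a_{55},E^2)$. Our main result is:

\begin{thm}\label{thm:local}
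Suppose that a medium is regular at $p\in\pa M$, and that $\pa M$ is convex at $p$ for its qSV waves. There is $\delta>0$ with the following property. Let $\cK$ be a $C^\infty$-compact set of media whose values at $p$ are within $\delta$ of those of the given one, and for which $\pa M$ is strictly convex at $p$ along the chosen branches. Then for all $\mu<1$ and $k$ there are $C$ and a neighborhood $O$ of $p$ in $M$ such that, on $\cK$,
$$
\|\tilde\ba-\ba\|_{C^k(O)}\le C\ep_{qSV}^\mu.
$$
If $\pa M$ is also strictly convex at $p$ for the qSH waves of all these media, then
$$
\|\tilde a_{66}-a_{66}\|_{C^k(O)}\le C(\ep_{qSV}+\ep_{qSH})^\mu.
$$
In particular, media with equal shear wave travel times agree near $p$.
\end{thm}

The second medium need not be layered, and closeness is required only for its values at one point. Some such requirement is necessary even if all three waves are used, see Remark~\ref{rem:mirror}. So is $E^2\ne0$, since otherwise $G_{qSV}=a_{55}|\xi|^2$. The global version is:

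\begin{thm}\label{thm:global}
Let $\sx$ be smooth, with $d\sx\ne0$ on $M_c=M\cap\{\sx<c\}$. Suppose that at every $p\in M_c$ the medium is regular and the level set is convex for the qSV waves, with $\psi=\sx-\sx(p)$. Suppose also that the admissible rays leave $M$ in both directions without returning to $\{\psi\ge0\}$. Let $\cK$ be a $C^\infty$-compact set of media equal to the given one outside $M$. Then for every compact $M_0\subset M_c$ and every $k$ there are $\mu,C,t_0>0$ such that, on $\cK$,
$$
\|\tilde\ba-\ba\|_{C^k(M_0)}\le C\ep^\mu,\qquad
\ep=\sup\operatorname{dist}\big(e^{tH_G}\theta,e^{tH_{\tilde G}}\theta\big).
$$
The supremum is over the qSV rays of the given medium, issuing from $\theta\in S$ and of duration $t\le t_0$, which begin and end outside $M$ and meet $M$ only in $M_c$. If the qSH rays satisfy the same geometric hypotheses and are included in $\ep$, then $a_{66}$ obeys the same estimate.
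\end{thm}

A foliation that is strictly convex for the whole flow has the required escape property. The conditions (a)--(c) can be traded for more regularity, in classes which still contain compactly supported functions:

\begin{thm}\label{thm:gevrey}
Suppose that $g_0$ and all media are bounded in a Gevrey class of order $1<s<2$. Then Theorem~\ref{thm:global}, and the uniqueness assertion of Theorem~\ref{thm:local}, hold without \emph{(a)--(c)}.
\end{thm}

The proofs apply unchanged with qP in place of qSV. We do not know whether (a)--(c) can be dropped for $C^\infty$ media. Like \cite{dHUV}, we do not treat tangent or normal axes.

The proofs rest on a Carleman estimate for the linearized problem. The use of exponential weights and nearly tangent rays is due to Uhlmann and Vasy \cite{UV}, and its semiclassical form to Vasy \cite{V}. Irreducibility of slowness surfaces was exploited in \cite{dHILV}. The passage to the nonlinear problem by interpolation is modelled on \cite{SU}, and the boundary argument on \cite{LSU}. In place of a normal operator we use division by the transport operator. At the double characteristics found in \cite{dHUV}, this yields a first order system along a complex vector field orthogonal to the axis.

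\section{Proof of Theorem~\ref{thm:sh}}\label{sec:sh}

We use the following result of Stefanov, Uhlmann and Vasy.

\begin{thm}[{\cite[Theorem~1.1]{SUV}}]\label{thm:SUV}
In dimension at least $3$, let $\pa M$ be strictly convex at $p$ for Riemannian metrics $g,\tilde g$ whose boundary distance functions agree near $(p,p)$. Then $\tilde g=\Phi^*g$ near $p$, for a diffeomorphism $\Phi$ fixing the boundary.
\end{thm}

For part (1) we make the diffeomorphism explicit. Stretching is a familiar source of ambiguity for elliptical anisotropy, cf.\ \cite{DM}. Let
$$
g=e^{-2x_3}\big(|dx|^2+\tfrac12(dx_1+dx_3)^2\big),
$$
for which the boundary is strictly convex. Put $\gamma=1/(2\sin^2\vartheta)$ and $\Phi(x)=(x_1+\Phi_1(x_3),x_2,\Phi_3(x_3))$, where
$$
\Phi_3'=\sqrt{(1+\gamma)/2},\qquad 3\Phi_1'+\Phi_3'=\cot\vartheta,\qquad\Phi_1(0)=\Phi_3(0)=0.
$$
Comparing the $11$, $22$ and $13$ entries and the determinants, we find
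$$
\Phi^*g=e^{-2\Phi_3}\big(|dx|^2+\gamma(\sin\vartheta\,dx_1+\cos\vartheta\,dx_3)^2\big).
$$
This is a qSH metric with tilt $\vartheta$, and it has the travel times of $g$. Its layer function $x_1+\int_0^{x_3}\cot\vartheta$ equals $x_1$ on the boundary. This proves (1).

\begin{rem}\label{rem:mirror}
Take a medium in the half space with constant axis $(n_1,0,n_3)$ and parameters depending only on $x_3$. All its travel times are even functions of $y'-y$. They are therefore unchanged by the rotation $(x_1,x_2)\mapsto(-x_1,-x_2)$, which replaces the axis by its mirror image $\pm(n_1,0,-n_3)$. Such media can satisfy the regularity and convexity hypotheses of Theorem~\ref{thm:local}.
\end{rem}

The tools for part (2) are also needed later. Use coordinates centered at $p$. Let $\psi_1$ be the quadratic Taylor polynomial of $\psi$ plus a small positive multiple of $|x|^2$, and let $\phi=\psi_1-K\psi_1^2$ with $K$ large. Then $\phi\ge c|x|^2$ on $\{\psi\ge0\}$ near $p$. For $F$ in a bounded subset of $C^\infty$ and $\mu<1$, the interpolation inequalities on a half space give, locally and uniformly in $r$,
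\begin{equation}\label{eq:interp}
\|F\|_{C^k(\phi\le r)}\le C_{k,\mu}\|F\|^\mu_{L^2(\phi\le r)}.
\end{equation}
Choose an orthonormal frame $e_1,e_2,T=n$, and let $Z=e_1-ie_2$. For a vector field $Y$ write $Y_\tau=e^{-\tau\phi}Ye^{\tau\phi}=Y+\tau Y\phi$. Unmarked norms are $L^2$ norms.

\begin{lemma}\label{lem:first}
Let $F$ be supported near $p$, and let $\tau$ be large. If $Y$ is real and $Y\phi(p)\ne0$, then $\tau\|F\|\le C\|Y_\tau F\|$. If the medium is layered with oblique axis, then $\tau^{1/2}\|F\|\le C\|Z_\tau F\|$.
\end{lemma}

\begin{proof}
For the first estimate consider $\operatorname{Re}\langle Y_\tau F,F\rangle$. For the second, $\|Z_\tau F\|^2-\|Z_\tau^*F\|^2$ is the quadratic form of
\begin{equation}\label{eq:comm}
[Z_\tau^*,Z_\tau]=2i[e_1,e_2]-2\tau(e_1^2+e_2^2)\phi+O(1).
\end{equation}
By integrability, the first term is a combination of $Z_\tau$ and $Z_\tau^*$ plus a function of size $C\tau$, with $C$ independent of $K$ at $p$. The second term is at least $(4K|Z\psi|^2-C)\tau$ at $p$, and $Z\psi(p)\ne0$. The estimate follows for large $K$.
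\end{proof}

\begin{lemma}\label{lem:iter}
Given $C,N,\delta>0$ there are $A,\tau_*>0$ with the following property. Let $b-\delta\ge b'>0$ and $\tau_*\le\tau_0\le\tau_1$. Suppose that on $[\tau_0,\tau_1]$
\begin{equation}\label{eq:iter}
0\le\sm(\tau)\le C\tau^N\big(\sm(2\tau/3)^{3/2}+e^{-b\tau}\big).
\end{equation}
If $\sm(\tau)\le A\tau^{-2N}e^{-b'\tau}$ on $[2\tau_0/3,\tau_0]$, then this bound holds up to $\tau_1$. In particular, if \eqref{eq:iter} holds for all large $\tau$ and $\sm=O(\tau^{-\infty})$, then $\sm$ decays exponentially.
\end{lemma}

\begin{proof}
Choose $A$ with $C(3/2)^{3N}A^{1/2}\le\frac12$. Then choose $\tau_*$ so that $C\tau^{3N}e^{-\delta\tau}\le A/2$ for $\tau\ge\tau_*$. The bound at $2\tau/3$ now implies the bound at $\tau$. For the last assertion take $\tau_0$ large and $b'=1/\tau_0$.
\end{proof}

To prove (2), let $g$ be the qSH metric of the layered medium, and write $\Phi=\operatorname{id}+F$ in Theorem~\ref{thm:SUV}. A vector tangent to $\pa M$ and orthogonal to $n$ shows that $a_{66}(p)=\tilde a_{66}(p)$. Hence $g(p)=\tilde g(p)$ and $dF(p)=0$.

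Since $a_{55}\ne a_{66}$, the map $(n,a_{66})\mapsto g$ is an immersion. The tensors in the range of its differential vanish on $(Z,Z)$ and on $(T,T)$. Moreover, $\tilde g-g$ is the Lie derivative of $g$ along $F$, up to $O(|F|^2+|dF|^2)$. Therefore
\begin{equation}\label{eq:shsys}
|Z\,g(F,Z)|+|T\,g(F,T)|\le C(|F|+|dF|^2).
\end{equation}
The two functions differentiated on the left determine the real field $F$. Both $Z\psi$ and $T\psi$ are nonzero, and $dF(p)=0$. So \eqref{eq:shsys} gives first $dF=0$ on $\pa M$ near $p$, and then, by induction, that $F$ is flat there.

Extend $F$ by zero, cut it off near $p$, and let $\sm(\tau)=\|e^{-\tau\phi}F\|$. By flatness $\sm=O(\tau^{-\infty})$. By \eqref{eq:interp},
$$
|dF(x)|^2\le C\|F\|^{3/2}_{L^2(\phi\le\phi(x))}\le Ce^{\tau\phi(x)}\sm(2\tau/3)^{3/2}.
$$
Lemma~\ref{lem:first} now gives \eqref{eq:iter}, with the exponential term coming from the cutoff. Thus $\sm$ decays exponentially, and $F=0$ near $p$. This proves Theorem~\ref{thm:sh}.

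\section{Proof of the estimate for the linearized problem}

\subsection{The linearized transform and its basic properties}

Let $\{\psi=0\}$ be convex at $p$. Fix a compact set $\Theta$ of admissible covectors whose relative interior realizes all tangent directions. We may assume that they are admissible for $\phi$ too. Let $\cG$ be a small neighborhood, in the space of rays, of the short rays through $\Theta$, with endpoints in $\{\psi<0\}$. The function $\bar\phi(\gamma)=\max_\gamma\phi$ is a smooth submersion on $\cG$.

Let $H$ be a local defining function of $S$, let $X$ be its Hamilton field on $S$, and put $v=\pa_\xi H$. For a variation $f$ of the parameters, write the variation of $-H$ as $Wf$, where $W$ is a row vector of functions on $S$. This is also the variation of $\ell(x,v)$. So the linearized travel time is
$$
If(\gamma)=\int_\gamma Wf\,dt,
$$
with $t$ the time along $X$. For qSV the unknown $f$ is the variation of $\ba$, and has six components. For qSH it is the variation of $a_{66}$ alone. Put $\Lambda=(\tau^2+|D|^2)^{1/2}$.

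\begin{prop}\label{prop:carleman}
If the medium is regular at $p$, there are $N$ and a neighborhood $O$ of $p$ such that, for $f\in C_c^\infty(O)$ and $\tau\ge N$,
\begin{equation}\label{eq:carleman}
\|e^{-\tau\phi}f\|\le\tau^N\sum_{|\alpha|\le N}\sup_{\cG}e^{-\tau\bar\phi}|\pa^\alpha If|.
\end{equation}
Without \emph{(a)--(c)} the same holds, for any fixed $1<s'<2$, with the term $\|\Lambda^N1_{|D|\ge\tau^{s'}}e^{-\tau\phi}f\|$ added on the right.
\end{prop}

The qP and qSV sheets together form the set $Q(|\xi'|^2,q^2)=0$, where
$$
Q(\rho,\eta)=(a_{11}\rho+a_{33}\eta-1)(a_{55}\rho+a_{55}\eta-1)+E^2\rho\eta.
$$
The complex conic $Q=0$ is nonsingular, because the radicand in \eqref{eq:G}, as a quadratic form in $(\rho,\eta)$, is not a square.

On the two real sheets $Q_\eta\ne0$. Indeed, for $0\le\rho\le1/a_{11}$ there is one root $\eta$ on each sheet. For $1/a_{11}<\rho<1/a_{55}$ the roots have opposite signs. For $\rho\ge1/a_{55}$ their sum is negative, by the second condition in \eqref{eq:anell}.

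The discriminant of $Q$ in $\eta$ is not a square, and equals $(a_{33}-a_{55})^2$ at $\rho=0$. It has degree two by \eqref{eq:anell}. Hence
\begin{equation}\label{eq:two}
Q_\eta\text{ has two simple zeros on the conic, and }\rho\eta\ne0\text{ at both.}
\end{equation}
In the same way, the discriminant in $\rho$ shows that $Q_\rho$ has a zero on the conic with $\eta\ne0$.

The ray of an admissible covector is not parallel to $n$, so $\xi'\ne0$ and $Q_\rho\ne0$ there. We can thus take $H=|\xi'|^2-\rho(x,q)$, where $\rho\ne0$ is a local root of $Q(\rho,q^2)=0$. A prime on $\rho$ denotes $\pa_q$. For a covector put $\xi_\pm=\xi\cdot(e_1\pm ie_2)$ and $\xi_3=\xi\cdot n$. Then
$$
v\cdot\zeta=\xi_+\zeta_-+\xi_-\zeta_+-\rho'\zeta_3,\qquad\rho'=-2qQ_\eta/Q_\rho.
$$
Write the variation of the axis as $\xi\cdot\dot n=\beta_1\xi_++\beta_{-1}\xi_-$, and let $\dot Q$ be the variation of $Q$. Since $|\xi'|^2=|\xi|^2-q^2$,
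\begin{equation}\label{eq:W}
Wf=A+B(\beta_1\xi_++\beta_{-1}\xi_-),\qquad A=-\dot Q/Q_\rho,\quad B=2q+\rho'.
\end{equation}
The polynomial $\dot Q$ has no constant term, and it determines the variations of the four parameters. So $A=0$ forces these variations to vanish. Also, $\dot Q(\rho,0)\equiv0$ forces $\dot a_{55}=0$, whence
\begin{equation}\label{eq:constraint}
\dot Q(\rho,0)\equiv0\quad\Longrightarrow\quad\dot Q(0,1/a_{55})=0.
\end{equation}

\begin{lemma}\label{lem:indep}
The following hold also for complex parameters close to those at $p$. Let $(\zeta_+,\zeta_-)\ne0$, and let $\mathcal C$ be a germ of a complex curve in $\{H=0,\ v\cdot\zeta=0\}$.
\begin{enumerate}
\item If $A+c_1\rho'B+c_2\rho B/\rho'\equiv0$, then $A=c_1=c_2=0$.
\item If $\zeta_+\zeta_-\ne0$ and $A+c_1\rho'B+c_2(\xi_+\zeta_--\xi_-\zeta_+)B=0$ on $\mathcal C$, then $A=c_1=c_2=0$.
\item If $\zeta_3\ne0$, the six components of $W$ are independent on $\mathcal C$.
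\end{enumerate}
\end{lemma}

\begin{proof}
The functions $A$,
$$
\rho'B=-4\eta Q_\eta(Q_\rho-Q_\eta)/Q_\rho^2,\qquad\rho B/\rho'=-\rho(Q_\rho-Q_\eta)/Q_\eta
$$
are rational on the conic, so a local relation between them holds everywhere. The pole at $Q_\eta=0$ gives $c_2=0$. After multiplication by $Q_\rho$, the pole at $Q_\rho=0$ gives $c_1=0$. This proves (1).

The function $q$ is not constant on $\mathcal C$, since a line meets the conic $\xi_+\xi_-=\rho\ne0$ in finitely many points. If $c_2\ne0$ in (2), then $B^2(\rho'^2\zeta_3^2-4\rho\zeta_+\zeta_-)$ is the square of a rational function on $Q=0$. But it has odd order at $(1/a_{11},0)$, where $\eta$ has a simple zero. So $c_2=0$, and (1) applies.

If $\zeta_+\zeta_-\ne0$, then on $\mathcal C$
\begin{equation}\label{eq:split}
Wf=A+c_1\zeta_3\rho'B+c_2(\xi_+\zeta_--\xi_-\zeta_+)B,
\end{equation}
where $\beta_1=(c_1+c_2)\zeta_-$ and $\beta_{-1}=(c_1-c_2)\zeta_+$. Otherwise $\xi_+$ and $\xi_-$ are, in some order, nonzero constant multiples of $\rho'$ and $\rho/\rho'$. Thus (3) follows from (2) and (1).
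\end{proof}

\subsection{Principal symbols}

Suppose that \eqref{eq:carleman} fails. Then there are sequences $\tau\to\infty$ and $f$, with supports shrinking to $p$, such that $u=e^{-\tau\phi}f$ satisfies
\begin{equation}\label{eq:seq}
\|u\|=1,\qquad e^{-\tau\bar\phi}If=O(\tau^{-\infty})\ \text{ in }C^\infty(\cG).
\end{equation}
We shall show that $\|u\|\to0$.

Let $\Psi^m$ be the pseudodifferential operators with large parameter $\tau$; their symbols satisfy $|\pa_x^\alpha\pa_\xi^\beta a|\le C(\tau+|\xi|)^{m-|\beta|}$. A sequence $F$ is \emph{negligible} if $\|\Lambda^NF\|$ is bounded for every $N$. This notion microlocalizes to the directions of $(\xi,\tau)$, $\tau\ge0$, over $p$. We label these directions by $\zeta=\xi-i\tau\,d\phi$, so that $Y_\tau$ has symbol $iY\cdot\zeta$. The notation $F\in\Psi^mu$ means that $F$ is obtained from $u$ by a matrix of operators in $\Psi^m$, modulo a negligible sequence.

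By \emph{centers} we mean a choice, along a subsequence, of $h\to0$, $x_h\to p$ and $\xi_h$ such that $(\xi_h,h\tau)$ has a nonzero limit. We set
$$
\hat F(y)=e^{-i\xi_h\cdot y/\sqrt h}F(x_h+\sqrt h\,y).
$$
Let $\Gamma_h$ be complex Gaussians converging to a decaying Gaussian $\Gamma$. Call $F$ \emph{null} if $\int\hat FP\Gamma_h\,dy=O(h^\infty)$ for every polynomial $P$. By Taylor expansion of symbols at the centers, bounded families in $\Psi^m$ preserve null sequences, and a sequence negligible at the limit direction is null.

\begin{lemma}\label{lem:bubble}
Suppose that $F\in\Psi^0u$ is not negligible at a given direction. Then there are centers, with limit arbitrarily close to that direction, such that no subsequence of $F$ is null for any choice of $\Gamma_h$.
\end{lemma}

\begin{proof}
Let $\mathcal T(x_h,\xi_h)=|\int\hat Fe^{-|y|^2}dy|$. This is the modulus of the FBI transform, and it is at most $Ch^{-3/4}$. By the FBI characterization of the wave front set \cite{Ma}, there are centers near the given direction where $\mathcal T\ge h^N$, for some $N$.

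Move each center to a maximum point of $\mathcal T\cdot(1+h^{-1/4}r)^{-N'}$, where $r$ is the distance to the old center. For large $N'$ the displacement tends to zero. At the new centers $\mathcal T=c_h\ge h^N$, and the FBI transform of $\hat F/c_h$ is bounded by a fixed polynomial. So $\hat F/c_h$ is bounded in $\mathcal S'$, and its limit points $F_0$ are nonzero. If a subsequence were null, all moments of $\Gamma F_0$ would vanish for some $F_0$. The Fourier transform of $\Gamma F_0$ is entire, so this would give $F_0=0$.
\end{proof}

The data enter only through the next lemma.

\begin{lemma}\label{lem:core}
Fix centers with limit $\zeta_*$. Let $\theta_h\in S_{x_h}$ converge to $\theta_*\in\Theta$, with $v(\theta_h)$ annihilated by $\xi_h$ and by $d\phi$. Let $s$ be a smooth complex function on $S$ such that $s$ and $v\cdot\zeta_*$ have independent fiber differentials at $\theta_*$. Suppose that near $\theta_*$
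\begin{equation}\label{eq:div}
Wu=X_\tau U+r(x,s)+e.
\end{equation}
Here $U,e\in\Psi^0u$ depend smoothly on the fiber variables, $r\in\Psi^0u$ depends holomorphically on $s$, and $e$ is negligible at $\zeta_*$ together with its fiber derivatives. Then, for suitable $\Gamma_h$, all the coefficients $r_k=\pa_s^kr(\cdot,s(\theta_h))/k!$ are null.
\end{lemma}

\begin{proof}
Use orthogonal coordinates $(t,x')$ centered at $x_h$, with $v(\theta_h)$ along the $t$ axis. Nearby rays are graphs $x'=\alpha+t\omega+O(t^2)$, and $(x,\omega)$ are coordinates on $S$. The covector $\zeta_h=\xi_h-ih\tau\,d\phi(x_h)$ has no $t$ component.

For a function $F$ on $S$ we define $\cL(F)$ in two steps. First integrate $\chi(t)e^{\tau(\phi-\phi(x_h))}F$ along rays. Then integrate over $(\alpha,\omega)$ against
$$
\chi_1(\alpha,\omega)\,P(\alpha/\sqrt h,\omega/\sqrt h)\,
e^{-(i\zeta_h\cdot\alpha+L|\alpha|^2+L|\omega|^2)/h}.
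$$
Here $\chi,\chi_1$ are cutoffs near $0$, $P$ is a polynomial, and $L$ is large. The function $\phi-\phi(x_h)-d\phi(x_h)\cdot\alpha$ of $(t,\alpha,\omega)$ vanishes to second order at $0$ and is strictly concave in $t$. Hence the product of the two exponentials has modulus at most
\begin{equation}\label{eq:gauss}
\exp\big(-c\tau t^2-L(|\alpha|^2+|\omega|^2)/2h\big).
\end{equation}

We have $\cL(Wu)=O(h^\infty)$. Indeed, the inner integral is $e^{-\tau\phi(x_h)}If$, and $\bar\phi-\phi(x_h)-d\phi(x_h)\cdot\alpha$ vanishes to second order. If $\tau\ge h^{-1/2}$, use \eqref{eq:seq} directly. Otherwise $|\xi_h|\ge c$, and each integration by parts in $\alpha$ gains $h^{1/2}$.

At fixed $x$ we have $\pa_\omega(\zeta_h\cdot\alpha)=-t\zeta_h+O(t^2)$. So each integration by parts in $\omega$ gains $h^{1/2}/|t|$. Together with \eqref{eq:gauss}, this shows that only the region $|t|,|\alpha|,|\omega|\le h^{2/5}$ contributes to $\cL(r)$ and $\cL(e)$, modulo $O(h^\infty)$. It also gives $\cL(X_\tau U)=O(h^\infty)$, because integration by parts along the ray puts the derivative on $\chi$.

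In this region rescale all variables by $\sqrt h$ and apply Taylor's formula. After the oscillation is absorbed into $\hat F$, the leading exponent is
$$
\mathcal Q=it\zeta_h\cdot\omega-L|\omega|^2+\mathcal Q_0(t,x'),
$$
with $\mathcal Q_0$ a quadratic form. Put $\Gamma_h=\int e^{\mathcal Q}d\omega$. Its modulus is $e^{-t^2|\xi_h|^2/4L}\int|e^{\mathcal Q}|d\omega$, so by \eqref{eq:gauss} it is a uniformly decaying Gaussian. Every term in the expansion is a pairing with a polynomial times $\Gamma_h$. Thus $\cL(e)=O(h^\infty)$, and then $\cL(r)=O(h^\infty)$ by \eqref{eq:div}. With $c_k(R)=h^{k/2}\int\hat r_kR\Gamma_h\,dy$, this reads
\begin{equation}\label{eq:moments}
\sum_{j,k\ge0}h^{j/2}c_k(P_{kj})\sim0,
\end{equation}
where the polynomials $P_{kj}$ have bounded coefficients.

Let $\lambda\cdot\omega+\lambda'\cdot(t,x')$ be the linear part of $s-s(\theta_h)$. Gaussian integration gives
\begin{align*}
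\sum_k\frac{(i\sigma)^k}{k!}P_{k0}
&=\Gamma_h^{-1}\int e^{i\sigma(\lambda\cdot\omega+\lambda'\cdot(t,x'))}P(x',\omega)e^{\mathcal Q}d\omega\\
&=P^\sharp(x',t\zeta_h+\sigma\lambda)\,(1+O(\sigma)).
\end{align*}
Here $P\mapsto P^\sharp$ is a bijection of polynomials, and the last factor is a unit of $\mathbb C[t,x'][[\sigma]]$ independent of $P$. The vectors $\zeta_h,\lambda$ are uniformly independent. So any finite number of the $P_{k0}$ can be prescribed by a choice of $P$ with bounded coefficients.

We know that $c_k(R)=O(h^{k/2-3/4})$. Suppose that all $c_k(R)$ are $O(h^m)$. Choose $P$ so that $P_{k0}=R$ for one $k$, and $P_{k'0}=0$ for all other $k'$ up to a large bound. Then \eqref{eq:moments} gives $c_k(R)=O(h^{m+1/2})$. Induction completes the proof.
\end{proof}

Near the direction $\zeta=n$ the operator $T_\tau$ is elliptic. There we put $\sz=Z_\tau T_\tau^{-1}$ and $\bar\sz=\bar Z_\tau T_\tau^{-1}$, using a microlocal inverse. These operators have order zero, and their symbols vanish at $\zeta=n$.

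\begin{lemma}\label{lem:symbols}
For qSH the sequence $u$ is negligible. For qSV:
\begin{enumerate}
\item $u$ is negligible except at $\zeta=\pm n$ and on the circle $\{\tau=0,\ \xi\cdot n=0\}$;
\item near this circle, $T_\tau u\in\Psi^0u$;
\item there is $N_0$ such that, near $\zeta=n$, every product of $N_0$ factors $\sz,\bar\sz$ maps $u$ into $\Psi^{-1}u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, any centers admit covectors $\theta_h\to\theta_*$ as in Lemma~\ref{lem:core}, after passing to a subsequence. The Hessian of $G$ is nondegenerate, so there are analytic fiber coordinates $(y,s)$ with $\pa_y(v\cdot\zeta_*)\ne0$.

On symbols depending on the fiber variables, $X_\tau$ acts as $iv\cdot\zeta+X$. On a fixed small complex polydisc, Weierstrass division writes a holomorphic symbol of order $m$ as $i(v\cdot\zeta)a+b$. Here $a$ has order $m-1$, and $b$ is independent of $y$. Start with $W$, apply the same division to the error $-Xa$, and continue. Asymptotic summation gives \eqref{eq:div}. The principal symbol of $r$ is the restriction of $W$ to the complex curve $v\cdot\zeta=0$, parameterized by $s$.

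The axis is oblique. So outside the exceptional set in (1) we have $\zeta_3\ne0$ and $(\zeta_+,\zeta_-)\ne0$. By Lemma~\ref{lem:indep}(3), finitely many of the $r_k$ then form a system with injective symbol, uniformly in $h$. A left parametrix shows that $u$ is null, and Lemma~\ref{lem:bubble} gives (1). For qSH this argument applies in every direction, because $W$ is a nonzero multiple of $|\xi'|^2\ne0$.

At the exceptional directions $\zeta_*$ is real and independent of $d\phi$. We can therefore take $s=X\phi$, so that $s(\theta_h)=0$ for all nearby centers. By Lemmas~\ref{lem:bubble} and \ref{lem:core}, every $\pa_s^kr(\cdot,0)$ is negligible there. By \eqref{eq:split} and Lemma~\ref{lem:indep}(2), near the circle $\zeta_3\operatorname{Id}$ is a left multiple of the symbol of finitely many of them. This gives (2).

Near $\zeta=n$ these symbols are holomorphic functions of $\sigma=(\zeta_-,\zeta_+)/\zeta_3$, of the four parameters, and of the components of $d\phi$. By Lemma~\ref{lem:indep}(3), their $6\times6$ minors have no common zero with $\sigma\ne0$. By the analytic Nullstellensatz, the ideal of these minors contains all monomials in $\sigma$ of some degree $N_0$. Cramer's rule then gives (3).
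\end{proof}

This proves Proposition~\ref{prop:carleman} for qSH. For qSV, (1) splits $u$, modulo a negligible sequence, into its microlocalizations to the circle and to $\pm n$. The first of these is $O(\tau^{-\infty})$ by (2) and Lemma~\ref{lem:first}. The sign of $n$ is arbitrary, so it remains to treat $\zeta=n$.

\subsection{The double characteristics}

We now write $u$ for the microlocalization to $\zeta=n$, and omit the subscript $\tau$ from vector fields. The set $\cJ=\Psi^0\sz+\Psi^0\bar\sz+\Psi^{-1}$ is a two-sided ideal of $\Psi^0$, and $\cJ\Psi^{-1}\subset\Psi^{-1}\cJ$. Hence Lemma~\ref{lem:symbols}(3) gives
\begin{equation}\label{eq:nil}
\cJ^{kN_0}u\subset\Psi^{-k}u.
\end{equation}

A covector $\theta_*\in\Theta$ with $v\cdot n=0$ has $q=0$, since $Q_\eta\ne0$. Admissibility gives $\rho''(0)<0$. We use the variables $q$ and $w=\xi_+$, so that $\xi_-=\rho/w$. By \eqref{eq:W}, the weight of the component $u_l$ is $w^{j_l}$ times a function of $(x,q)$, with $j_l\in\{-1,0,1\}$. The Poisson brackets of $\xi_+,\xi_-,q$ are linear in these three functions. It follows that $X=-\rho'T+X'$, where
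$$
X'=wZ+\rho w^{-1}\bar Z+\kappa w^2\pa_q+V,\qquad\kappa=\tfrac12g_0(\nabla_Zn,Z).
$$
Here $V$ is a vector field in $(q,w)$ which maps Laurent polynomials in $w$ to Laurent polynomials, and raises their degree by at most one. In a layered medium, $\kappa$ vanishes exactly at the umbilic points.

Let $\cD F=T^{-1}\big((F-F|_{q=0})/\rho'\big)$. Then $F=F|_{q=0}-X\cD F+X'\cD F$. Iteration gives \eqref{eq:div} with $s=w$ and
$$
U\sim-\sum_m\cD(X'\cD)^mWu,\qquad r\sim\sum_m(X'\cD)^mWu\big|_{q=0}.
$$
Indeed, the $m$th terms are Laurent polynomials with coefficients in $\cJ^mu$, so by \eqref{eq:nil} the series can be summed asymptotically.

Let $R_j$ be the coefficient of $w^j$ in $r$. Modulo $\Psi^{-k}u$, for any $k$, $r$ is a Laurent polynomial. The coefficients of a Laurent polynomial are combinations of finitely many of its derivatives at $w(\theta_h)\ne0$. Lemmas~\ref{lem:core} and \ref{lem:bubble} therefore show that
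\begin{equation}\label{eq:R}
\text{every }R_j\text{ is negligible.}
\end{equation}

The leading part of $R_j$ comes from the same recursion with commuting scalars $z,k$. For $c\in\mathbb C^6$ put
\begin{gather*}
\mathcal MF=(zw+kw^2\pa_q)\frac{F-F|_{q=0}}{\rho'},\\
\sum_m\mathcal M^m(Wc)\big|_{q=0}=\sum_{j,l}w^jP_{jl}(z,k)c_l.
\end{gather*}
The polynomial $P_{jl}$ depends smoothly on $x$. It is homogeneous of degree $j-j_l$ when $z,k$ have degrees $1,2$. By the symmetry $(q,w)\mapsto(-q,-w)$, it vanishes for odd $j$. Hence $\tilde P_{jl}=z^{-|j_l|}P_{jl}$ is again a polynomial.

\begin{lemma}\label{lem:top}
The matrix $(\tilde P_{jl}(z,k))$ is injective for every $(z,k)\in\mathbb C^2\setminus0$.
\end{lemma}

We postpone the proof to the end of this section.

\begin{lemma}\label{lem:system}
Let $\varsigma=\frac12$, or let $\varsigma=1$ if $\kappa\equiv0$. Put $Y=\Lambda^\varsigma\sz$ and $v_l=\Lambda^{\varsigma(j_l+1)}u_l$. For large $J$, the finite vector $\bv=(Y^iv_l)_{i<J-j_l}$ satisfies $Y\bv\in\Psi^0\bv$. If $\kappa\equiv0$ and $\varsigma=1$, or if $\kappa(p)\ne0$, then $Z\bv\in\Psi^0\bv$.
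\end{lemma}

\begin{proof}
Let $\cI_m=\sum_{i\le m}\Psi^{-\varsigma(m-i)}\sz^i$. These spaces decrease with $m$. Since $[\sz,\Psi^a]\subset\Psi^{a-1}$, they satisfy $\cI_m\cI_{m'}\subset\cI_{m+m'}$.

Modulo terms of arbitrarily low order, $R_j=\sum_lR_{jl}u_l$, where $R_{jl}$ is a finite sum of products of smooth functions and of the factors
$$
\sz,\qquad\kappa T^{-1},\qquad\bar\sz,\qquad T^{-1}.
$$
These factors raise the power of $w$ by $1$, by $2$, by $-1$, and by at most $1$, respectively. The total increase is $j-j_l$. The factors belong to $\cI_1$, $\Psi^{-\varsigma}\cI_1$, $\cI_0$ and $\Psi^{-1}$, respectively. Hence, for $0\le j\le J$ and $m=J-j_l$,
\begin{equation}\label{eq:words}
\sz^{J-j}R_{jl}\in P_{jl}(1,0)\sz^m+\Psi^0\sz^{m+1}+\Psi^{-\varsigma}\cI_{m-1}.
\end{equation}
If $\varsigma=\frac12$, then $\Psi^{-1}\subset\cI_2$, and the same count gives
\begin{equation}\label{eq:words2}
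R_{jl}\in P_{jl}(\sz,\kappa T^{-1})+\cI_{j-j_l+1}.
\end{equation}

For large $J$, the matrix $(P_{jl}(1,0))_{j\le J}$ has a smooth left inverse near $p$. Apply it to the relations given by \eqref{eq:R} and \eqref{eq:words}. The vector $(\sz^{J-j_l}u_l)$ then appears with a coefficient in $\operatorname{Id}+\Psi^0\sz$, which is elliptic at $\zeta=n$. Inverting this coefficient, we obtain
$$
\sz^{J-j_l}u_l\in\sum_{l'}\Psi^{-\varsigma}\cI_{J-j_{l'}-1}u_{l'}.
$$
After multiplication by $\Lambda^{\varsigma(J+1)}$, this says that $Y^{J-j_l}v_l\in\Psi^0\bv$. So $Y\bv\in\Psi^0\bv$. Equivalently, $Z\bv\in\Psi^{1-\varsigma}\bv$.

Now let $\kappa(p)\ne0$, so that $K_0=\kappa\Lambda T^{-1}\in\Psi^0$ is elliptic. By \eqref{eq:R} and \eqref{eq:words2},
$$
\sum_l\tilde P_{jl}(Y,K_0)Y^{|j_l|}v_l\in\Psi^{-1/2}\bv.
$$
Give the $l$th basis vector $\mathbf e_l$ of $\mathbb C[z,k]^6$ the even degree $j_l+|j_l|$. Then the rows of $\tilde P$ are homogeneous. By Lemma~\ref{lem:top} and the Nullstellensatz, at $p$ they generate all elements of some large even degree. This is the surjectivity of a linear map between finite dimensional spaces, so there is a smooth right inverse near $p$.

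Hence a power of $k$ times $\mathbf e_l$ is a combination of the rows, with coefficients polynomial in $(z,k)$ and smooth in $x$. Since $[Y,\Psi^0]\subset\Psi^{-1/2}$, it follows that $Y^{|j_l|}v_l\in\Psi^{-1/2}\bv$. Applying powers of $Y$ gives $Y\bv\in\Psi^{-1/2}\bv$, that is, $Z\bv\in\Psi^0\bv$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:carleman}]
We have $\|u\|\le\|\bv\|<\infty$. In cases (b) and (c), Lemmas~\ref{lem:first} and \ref{lem:system} give $\tau^{1/2}\|\bv\|\le C\|\bv\|+O(\tau^{-\infty})$. So $\|u\|\to0$.

In case (a), $g_0([e_1,e_2],n)\ne0$. By \eqref{eq:comm}, we can orient $e_1,e_2$ so that the symbol of $[Y^*,Y]\in\Psi^0$ is positive at $\zeta=n$. Let $y_i=\|Y^i\bv\|^2$, and suppose that $y_0$ is bounded below along a subsequence. The G\aa rding and Cauchy--Schwarz inequalities give, for each $i$ and large $\tau$,
$$
y_1\ge cy_0,\qquad y_{i+1}\ge\|Y^*Y^i\bv\|^2+cy_i\ge y_i^2/y_{i-1}+cy_i,
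$$
with $c>0$ independent of $i$. Thus $y_m\ge m!\,c^my_0$. On the other hand, $Y\bv=\mathsf B\bv$ with $\mathsf B\in\Psi^0$, so $Y^m\bv\in\mathsf B^m\bv+\Psi^{-1/2}\bv$. This gives $y_m\le(C^m+o(1))y_0$, a contradiction for large $m$.

Finally, drop (a)--(c). The additional term in \eqref{eq:carleman} lets us assume that $\|\Lambda^ku\|\le C_k\tau^{s'k}$ for all $k$. Lemma~\ref{lem:system}, applied with both orientations, gives $Z^ku,\bar Z^ku\in\Psi^{k/2+C}u$, with $C$ independent of $k$. Commutation with $Z$ or $\bar Z$ preserves orders, and $[Z,\bar Z]\in\Psi^1$. Therefore $e_i^ku\in\Psi^{k/2+2C}u$ for $i=1,2$. One of the $e_i\phi(p)$ is nonzero. So Lemma~\ref{lem:first} gives $\tau^k\|u\|\le C_k\tau^{s'(k/2+2C)}$. For large $k$ this shows that $\|u\|\to0$.

In every case we have contradicted \eqref{eq:seq}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
By homogeneity it suffices to treat $(z,k)=(1,0)$ and $k=-1$. In the first case, a vector $c$ in the kernel makes the formal series $Wc$ divisible by $w-\rho'$. Substitute $w=\rho'$ and apply Lemma~\ref{lem:indep}(1).

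Let $k=-1$, and let $(A,\beta_1,\beta_{-1})$ be in the kernel. Put $\nu=w^{-2}$ and
\begin{gather*}
F(q,w)=A+z^{-1}B(\beta_1w+\beta_{-1}\rho/w),\\
F_*=\tfrac12\big(e^{-zq/w}F(q,w)+e^{zq/w}F(q,-w)\big)=\sum_{m\ge0}\nu^m\varphi_m(q).
\end{gather*}
Thus $F_*$ is the part of $e^{-zq/w}F$ which is even in $q$, and it is entire in $z$. We have $\varphi_m=O(q^{2m})$, and locally $|\varphi_m|\le C^{m+1}/(2m)!$.

The function $e^{\nu(\rho-\rho(0))-zq/w}$ is an integrating factor for $-\rho'+zw-w^2\pa_q$. The recursion defining $P_{jl}$ therefore gives, on a short interval about $0$ and as $w\downarrow0$,
\begin{equation}\label{eq:laplace}
\int e^{\nu(\rho-\rho(0))}F_*\,dq
\sim\Big(\sum_{j,l}w^j\tilde P_{jl}c_l\Big)\int e^{\nu(\rho-\rho(0))-zq/w}dq=0.
\end{equation}
For any fixed $c$ this expansion is locally uniform in $z\ne0$. By the maximum principle it also holds at $z=0$.

We transport \eqref{eq:laplace} to the other critical points of $\rho$ on the curve $Q(\rho,q^2)=0$. This curve is irreducible, because $\eta$ has a simple zero on the conic. By Cauchy's estimates,
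$$
\mathcal B=\sum_m(-\pa_\rho)^m(\varphi_m/\rho')
$$
is holomorphic on the curve outside a finite set. Along an arc avoiding that set, integration by parts shows that $\int e^{\nu\rho}F_*\,dq$ and $\int e^{\nu\rho}\mathcal B\,d\rho$ differ by endpoint terms. Since $(2m)!\ge(2i)!\,(2m-2i)!$, these terms are $O(|e^{\nu\rho}|e^{C\sqrt{|\nu|}})$.

Near $q=0$ the function $\mathcal B\rho'$ is even and holomorphic. So \eqref{eq:laplace} and Laplace's method give $\mathcal B=0$ there, and hence everywhere. Now let $o$ be a nondegenerate critical point of $\rho$, and fix $\arg w$. Apply the same integration by parts on a short steepest descent arc, indented at $o$. This gives
\begin{equation}\label{eq:saddle}
\int e^{\nu(\rho-\rho(o))}F_*\,dq=O(e^{-c|\nu|}).
\end{equation}
We may take for $o$ either point with $q=0$, or a point over one of the two zeros in \eqref{eq:two}. At points of the second kind $q\rho\ne0$ and $B=2q$.

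Suppose that $z\ne0$. At a point of the second kind, choose $\arg w$ so that $-zq(o)/w>0$. The first term of $F_*$ then dominates the second exponentially. The leading Gaussian integral is nonzero, so the lowest coefficient of $F$ in $w$ vanishes at $o$. This gives first $\beta_{-1}=0$, and then $A(o)=0$. At the points with $q=0$ the two terms of $F_*$ contribute equally, and again $A(o)=0$.

Thus $\dot Q$ vanishes at the four points $Q=\eta Q_\eta=0$, so it lies in the pencil spanned by $Q$ and $\eta Q_\eta$. Having no constant term, it is a multiple of $\eta Q_\eta$. Since $Q_\eta(0,1/a_{55})=a_{33}-a_{55}\ne0$, \eqref{eq:constraint} gives $\dot Q=0$. One more use of \eqref{eq:saddle} gives $\beta_1=0$.

If $z=0$, then $F_*=A-\beta_1qB-\nu\beta_{-1}q\rho B$. A point of the second kind gives $\beta_{-1}=0$. Then $\mathcal B=0$ says that $A=\beta_1qB$, that is, $\dot Q=-2\beta_1\eta(Q_\rho-Q_\eta)$. At $(0,1/a_{55})$ we have $Q_\rho-Q_\eta=E^2/a_{55}\ne0$. So \eqref{eq:constraint} gives $\beta_1=0$, and $A=0$.
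\end{proof}

\section{Determining all the parameters at once}

We return to the nonlinear problem. For a second medium close to the first at $p$, let $f$ consist of the differences of the four parameters and of the components of $\tilde n$ along $e_1,e_2$. For qSH, let $f=\tilde a_{66}-a_{66}$, with the axis and $a_{55}$ unchanged. In both cases $\tilde\ell-\ell=Wf+O(|f|^2)$.

\begin{prop}\label{prop:step}
In the setting of Proposition~\ref{prop:carleman}, let $f_i$ converge in $C^\infty$ near $p$, and let $0<\ep_i\to0$. Suppose that $f_i=O(\ep_i^\mu)$ on each compact subset of $\{\psi<0\}$, with $\mu>0$ depending on the subset. Suppose also that $d_i-d=O(\ep_i^\mu)$, for some $\mu>0$, at the endpoints of the rays in $\cG$. Then $f_i=O(\ep_i^{\mu_0})$ in $C^\infty$ near $p$, for some $\mu_0>0$. If every $\mu<1$ is allowed in the hypotheses, then every $\mu_0<1$ is allowed, on a neighborhood depending on $\mu_0$.
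\end{prop}

\begin{proof}
Take $0<r_1\ll r_0\ll1$. Choose $\chi\in C_c^\infty(O\cap\{\phi>-r_1\})$ equal to $1$ near $\{\psi\ge0,\ \phi\le r_0\}$. Then $(1-\chi)f_i=O(\ep_i^\mu)$ on $\{\phi\le r_0\}$.

Let $\gamma\in\cG$ have $r=\bar\phi(\gamma)\le r_0$, and put $m=\ep_i^\mu+\|\chi f_i\|_{L^2(\phi\le r)}$. By \eqref{eq:interp} and Taylor's formula, $f_i=O(m^{9/10})$ in $C^3$ on $\{\phi\le r+m^{1/2}\}$. For small $m$, the implicit function theorem then puts the ray $\gamma_i$ with the same endpoints within $O(m^{9/10})$ of $\gamma$ in $C^1$. Both rays minimize, so
\begin{equation}\label{eq:compare}
\int_{\gamma_i}(\ell_i-\ell)\le d_i-d\le\int_\gamma(\ell_i-\ell).
\end{equation}
Both integrals equal $If_i(\gamma)+O(m^{9/5})$. Hence $I(\chi f_i)(\gamma)=O(\ep_i^\mu+m^{9/5})$. This bound is trivial when $m$ is not small.

Shrink $\cG$ slightly and interpolate on $\{\bar\phi\le r\}$. For every $\alpha$ and every $\mu'<\mu$ we get
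$$
|\pa^\alpha I(\chi f_i)(\gamma)|\le C\big(\ep_i^{\mu'}+\|\chi f_i\|^{3/2}_{L^2(\phi\le r)}\big).
$$
The left side vanishes for $r\le-r_1$, and is bounded for $r>r_0$. Put $b=r_0+r_1$ and $\sm_i(\tau)=\|e^{-\tau(\phi+r_1)}\chi f_i\|$. Then \eqref{eq:carleman} gives
\begin{equation}\label{eq:nonlin}
\sm_i(\tau)\le C\tau^N\big(\ep_i^{\mu'}+\sm_i(2\tau/3)^{3/2}+e^{-b\tau}\big).
\end{equation}

The limit of the $f_i$ vanishes on $\{\psi\le0\}$, and its travel times equal $d$. For this limit the same argument applies with $\ep_i=r_1=0$. By the last part of Lemma~\ref{lem:iter}, the limit vanishes near $p$.

After shrinking $O$, we may thus assume that $\chi f_i\to0$. For large $i$, the initial bound in Lemma~\ref{lem:iter} then holds with $b'=r_0$. Define $\tau_1$ by $e^{-b\tau_1}=\ep_i^{\mu'}$. The lemma gives $\sm_i(\tau_1)\le Ce^{-r_0\tau_1}$, and so
$$
\|\chi f_i\|_{L^2(\phi\le r_1)}\le C\ep_i^{\mu'(r_0-2r_1)/(r_0+r_1)}.
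$$
Since $r_1/r_0$ can be arbitrarily small, interpolation proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that the first estimate fails with $C=i$ on the ball of radius $1/i$, for a sequence in $\cK$. We may assume that the sequence converges, and that its discrepancies are bounded by positive numbers $\ep_i\to0$ for which the estimate still fails. Call a quantity \emph{small} if it is $O(\ep_i^\mu)$ for every $\mu<1$.

We first show that all derivatives of $f_i$ are small on $\pa M$ near $p$. In boundary coordinates, $(d_i-d)(y,y+tv)$ is bounded in $C^\infty$ up to $t=0$. By interpolation, its Taylor coefficients in $t$ are small. Write $\ell_i-\ell=W_i(x,v)f_i(x)$ by the mean value formula. Apply Lemma~\ref{lem:indep}(3) with $\zeta=d\psi(p)$. If $\delta$ is small, it shows that for $y$ near $p$
$$
|c|\le C\sup_v|W_i(y,v)c|,
$$
where $v$ ranges over the unit vectors of the cone tangent to $\pa M$. The coefficient of $t$ is $W_if_i$, so $f_i$ is small on $\pa M$.

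Suppose that the normal derivatives of order less than $k$ are small. Subtracting the corresponding Taylor polynomial changes the data by a small amount, so we may assume that $f_i=\psi^kf_i'$. By strict convexity, each integral in \eqref{eq:compare} has the form
$$
t^{2k+1}\big(c\,W_i(y,v)f_i'(y)+O(t)\big),
$$
with its own factor $c>0$, bounded away from zero. The Taylor coefficient of order $2k+1$ lies between the two leading coefficients. Hence $f_i'$ is small on $\pa M$, which completes the induction.

For fixed $\sigma>0$, Taylor's formula now shows that all derivatives of $f_i$ are small on $\{0\le\psi\le\ep_i^\sigma\}$. Let $\chi_0\in C_c^\infty(-1,1)$ equal $1$ near $0$. If $\sigma=\sigma_i\to0$ slowly enough, then $\chi_0(\psi/\ep_i^\sigma)f_i$ is small in every $C^k$. Subtract it from $f_i$, and extend the result by zero outside $M$. The boundary travel times still differ by a small amount.

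In either medium, the ray joining the endpoints of some $\gamma\in\cG$ meets $M$ in at most one short chord. Replace this chord by the ray of the other medium. By minimality, $d_i-d$ is small at these endpoints too. Proposition~\ref{prop:step} now contradicts the choice of the sequence.

For $a_{66}$, first replace $\tilde n,\tilde a_{55}$ by $n,a_{55}$. On a smaller boundary patch this changes the qSH travel times by $O(\ep_{qSV}^\mu)$, with $\mu$ as close to $1$ as we wish. Then repeat the argument for the single unknown $a_{66}$, whose weight does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that the estimate fails with $C=t_0=1/\mu=i$, for a convergent sequence in $\cK$. As before, we may take $0<\ep_i\to0$. Let $\Omega$ be the open set of points near which $\ba_i-\ba=O(\ep_i^\mu)$ in $C^\infty$, for some $\mu>0$. It contains the complement of $M$. It suffices to show that $M_c\subset\Omega$.

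If this is false, $\sx$ attains its minimum over $M\setminus\Omega$ at some $p\in M_c$. Form $\cG$ at $p$. If $\cG$ is narrow enough, its rays continue in both directions to the exterior of $M$ within a compact subset of $\{\sx<\sx(p)\}\subset\Omega$. Along these continuations the two flows differ by $O(\ep_i^\mu)$, by Gronwall's inequality. By the definition of $\ep_i$, the two flows across the short segment therefore differ by $O(\ep_i^\mu)$ as well. So $d_i-d=O(\ep_i^\mu)$ at its endpoints. Proposition~\ref{prop:step} gives $p\in\Omega$, a contradiction.

With $\ba$ estimated on compact subsets of $M_c$, the same argument applies to $a_{66}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Choose $s<s'<2$. In Proposition~\ref{prop:step}, take the coordinates, the frame and $\chi$ in the Gevrey class. Since $\phi$ is a polynomial, the Fourier transform of $e^{-\tau\phi}\chi f_i$ is $O(\exp(C\tau-c|\xi|^{1/s}))$. The additional term in Proposition~\ref{prop:carleman} therefore decays faster than any exponential in $\tau$. So \eqref{eq:nonlin} still holds, and with it the proof of Theorem~\ref{thm:global}.

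If the local travel times are equal, the boundary argument shows that $f$ is flat at $\pa M$. Its extension by zero is then in the Gevrey class, and Proposition~\ref{prop:step} gives $f=0$ near $p$.
\end{proof}

{\em Thus, for a regular medium, the qSV waves stably determine the axis and $a_{11},a_{33},a_{55},E^2$. The qSH waves, which cannot determine the tilt by themselves, are needed only for $a_{66}$.}

\end{document}
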